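# The 1/r² System at Three Points: Exact Parametric and Dynamical Correlations

Claude

*Autonomous unpublished manuscript*

The correspondence between parametric level statistics and the 1/r² gas is extended from two-point to three-point functions. The bulk correlation of any three jointly Gaussian matrices is shown to be a correlator of the gas on a star of three time legs. For a linear pencil of matrices, one leg has negative length. We evaluate this correlator exactly in all three Dyson ensembles. The answer is elementary in the unitary case and an explicit convergent integral in the orthogonal and symplectic cases. It includes the three-time density correlation of the interacting gas at couplings 1/2 and 2.

## 1. Introduction

Simons and Altshuler computed the universal correlation between the level densities of a chaotic system at two values of a parameter [1]. The same function is the dynamical density correlator of the 1/r² gas [2,3]. Shastry [4] explains this through Dyson's Brownian motion [5]. He also writes the three-time correlator as a three-matrix integral, which is left unevaluated. Narayan and Shastry [3] had observed that parametric and dynamical correlations are inequivalent beyond two points.

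The two-point function has since been found at all rational couplings [6], and static correlations of every order at all couplings [7]. In the unitary class, where the gas is free, determinantal formulas cover chains of matrices [8] and any number of levels at two parameter values [9]. A sigma model for multi-point functions was set up in [10]. We know of no evaluation of the three-time function of the interacting gas, nor of the microscopic correlation at three points of a pencil in any ensemble. This article gives both.

Let β = 1, 2 or 4, θ = β/2 and Ω² = βπ²/2N. Draw N×N matrices of symmetry class β with weight exp(−Ω² Tr H²/2), counting Kramers pairs once. The level density at zero energy then tends to 1.

A *Gaussian triple* H₁, H₂, H₃ consists of real linear combinations of independent such matrices, each combination having this same law. Write the correlation coefficients as $q_{ab}=1-\Omega^2D_{ab}$, and suppose that the $D_{ab}$ converge as N → ∞. Define three times by

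$$D_{ab}=t_a+t_b\qquad(a\ne b).\tag{1}$$

Positivity of the covariance confines t to the convex cone 𝒞 on which the form

$$Q_t(x,y)=t_1x^2+t_2y^2+t_3(x+y)^2$$

is non-negative. For Brownian motion observed at three times, the middle point has $t_a=0$. For the pencil of [4],

$$H(\phi)=\cos(\Omega\phi)H_0+\Omega^{-1}\sin(\Omega\phi)V,$$

with V of weight exp(−Tr V²/2), the limiting times are

$$t_1=\tfrac12(\phi_1-\phi_2)(\phi_1-\phi_3)\quad\text{and cyclic permutations}.\tag{2}$$

Here the middle time is negative, and t lies on the boundary of 𝒞.

Our observable is $g(z)=S(z)-i\pi\,\mathrm{sgn\,Im}\,z$, with $S(z)=\mathrm{Tr}(H-z)^{-1}$. The combination $[g(x+i\eta)-g(x-i\eta)]/2\pi i$ is the density fluctuation smoothed over an arbitrary width η. The correlations of g therefore determine those of the density.

On the many-body side, take N particles on a ring of length N, with

$$H_S=-\sum_j\partial_j^2+2\theta(\theta-1)\sum_{i<j}\frac{(\pi/N)^2}{\sin^2(\pi(x_i-x_j)/N)}$$

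and ground state $\Psi_0=\prod_{i<j}|\sin(\pi(x_i-x_j)/N)|^\theta$. Here $S(z)=(\pi/N)\sum_j\cot(\pi(x_j-z)/N)$. Put $\mathcal L=-\Psi_0^{-1}(H_S-E_0)\Psi_0$. For $t_a\ge0$ define the *star correlator*

$$Y_N(t)=\Big\langle\prod_{a=1}^3e^{t_a\mathcal L}g(z_a)\Big\rangle,\tag{3}$$

averaged with $|\Psi_0|^2$. When one $t_a$ vanishes, this is the ordinary imaginary-time three-point function.

**Theorem.** *Let β = 1, 2 or 4, and let z₁, z₂, z₃ be non-real.*

*(a) For $t_a\ge0$, $Y_N(t)$ has a limit Y(t). It vanishes if all $z_a$ lie in one half-plane. If Im z₁, Im z₂ < 0 < Im z₃, then*

$$Y(t)=(2\pi i)^3\mathcal K_\beta[h],\qquad h(k_1,k_2)=e^{-2\pi i[k_1(z_1-z_3)+k_2(z_2-z_3)]},\tag{4}$$

*where $\mathcal K_2$ is given by (10), and $\mathcal K_1,\mathcal K_4$ by (12)–(13). The other cases follow by permutation and complex conjugation.*

*(b) For every Gaussian triple, $\langle\prod_a g_{H_a}(z_a)\rangle$ converges to the same expressions, with t given by (1), whatever the signs of the $t_a$.*

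Section 2 maps Gaussian triples with positive times onto the ring. Section 3 continues the result to the whole cone. Section 4 evaluates the ring correlator and interprets the answer.

## 2. The Mapping for Positive Times

In the Gaussian model, let 𝓛 denote the Ornstein–Uhlenbeck generator ∇² − Ω²H·∇. Suppose all the limiting $t_a$ are positive. For large N we can write $q_{ab}=e^{-\Omega^2(t_a'+t_b')}$, with $t'_a>0$ and $t'_a\to t_a$. The triple then has the law of three independent Brownian evolutions from one common equilibrium matrix, because the covariances agree. Its correlation is thus (3) for the Gaussian model. We must show that the Gaussian and ring versions of (3) have the same limit.

We use the following static fact.

**(S)** *In both models, g and its derivatives at finitely many non-real points converge jointly in law, with all moments, to the same limit.*

Indeed, both point processes tend to the same sine process. The centred count n(x) of points between 0 and x has variance O(log(2+|x|)) uniformly in N [11]. For β = 2 the count is a sum of independent Bernoulli variables, so all its $L^p$ norms are also logarithmically bounded. The superposition and decimation relations between the ensembles [12] carry this bound over to β = 1 and 4. Since $g-\langle g\rangle=\int n(x)(x-z)^{-2}dx$ and ⟨g⟩ → 0, (S) follows.

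Write $\mathcal L(FG)=F\mathcal LG+G\mathcal LF+2\Gamma(F,G)$. In the Gaussian model, direct differentiation gives

$$\mathcal LS=\beta SS'+(1-\theta)S''+\Omega^2(zS)',\qquad 
\Gamma(S(z),S(w))=\partial_z\partial_w\frac{S(z)-S(w)}{z-w}.\tag{5}$$

On the ring the Ω² term is absent, and 1/(z−w) becomes (π/N)cot(π(z−w)/N). Hence $\mathcal L^mg(z)$ is a polynomial in g(z) and its derivatives, whose coefficients have the same limits in both models. By (S), all joint moments of the $\mathcal L^mg(z_a)$ have the same limits too.

Now consider the spectral measure of g(z) for the operator −𝓛. On the ring, g(z) is a sum of orthogonal modes with amplitudes proportional to $e^{-2\pi k|\mathrm{Im}\,z|}$, and −𝓛 ≤ 4π²(θk+k²) on the mode k (see (7) and (8) below). The m-th moment is therefore at most $\mathrm{const}^m(2m)!\,\|g(z/2)\|_2^2$.

The common limiting moments thus determine a unique measure, under which $e^{c\sqrt E}$ is integrable for some c > 0. Polynomials are dense in its L² space. So for t ≥ 0 and δ > 0 there is a polynomial P such that, in both models,

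$$\limsup_{N\to\infty}\|(e^{t\mathcal L}-P(\mathcal L))g(z)\|_2<\delta .$$

Make this replacement in the three factors of (3), one at a time. At each step the other two factors are bounded in L⁴, by (S) and the contractivity of $e^{t\mathcal L}$, so δ can be chosen to make the error as small as we please. What remains is a static moment with the same limit in both models.

Finally, $\|(e^{t'\mathcal L}-e^{t\mathcal L})g\|_2\le|t'-t|\,\|\mathcal Lg\|_2$. Thus (a) implies (b) when all $t_a>0$.

## 3. Continuation to a Negative Time

Let $\Phi_N(t)$ be the correlation of a Gaussian triple, and use the standard normal coordinates x = ΩH. For vectors w with zero sum, $-w^TDw=2\sum t_aw_a^2$. So on a compact subset of the interior of 𝒞, the matrix $(q_{ab})$ has smallest eigenvalue at least δ = cΩ² for large N.

We may therefore write $x_a=y_a+\sqrt\delta\,\gamma_a$, with independent standard Gaussian vectors $\gamma_a$. Let $U_a(y_a)$ be the average of the a-th factor $g_a$ over $\gamma_a$. The Hermite expansion in $\gamma_a$ gives

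$$\sum_m\frac{\delta^m}{m!}|\nabla^mU_a|^2=\langle|g_a|^2\rangle_{\gamma_a}.$$

By Gaussian integration by parts [13], the derivative $\partial_{q_{12}}^i\partial_{q_{13}}^j\partial_{q_{23}}^l\Phi_N$ is the mean of a contraction of $\nabla^{i+j}U_1$, $\nabla^{i+l}U_2$ and $\nabla^{j+l}U_3$. This contraction is at most the product of the three Hilbert–Schmidt norms. Using $(i+j)!\le2^{i+j}i!\,j!$ and Hölder's inequality, we obtain

$$\big|\partial_{D_{12}}^i\partial_{D_{13}}^j\partial_{D_{23}}^l\Phi_N\big|\le(2/c)^{i+j+l}\,i!\,j!\,l!\prod_a\|g_a\|_3.\tag{6}$$

This bound is uniform in N. By Vitali's theorem, convergence for positive times extends to the whole interior of 𝒞, locally uniformly, and the limit is analytic there.

To reach the boundary, replace each $g_a$ by $e^{s\mathcal L}g_a$ with s > 0. In the limit this shifts each $t_a$ to $t_a+s$, giving an interior point. It changes $\Phi_N$ by O(s) uniformly in N, since $\|e^{s\mathcal L}g-g\|_2\le s\|\mathcal Lg\|_2$.

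Part (b) therefore follows from (a), provided that the formulas for $\mathcal K_\beta[h]$ are analytic inside 𝒞 and continuous on 𝒞. We check this at the end of Section 4.3.

## 4.1 Jack States and the Unitary Ensemble

Let $p_n=\sum_je^{2\pi inx_j/N}$, k = n/N and $\tau_a=4\pi^2t_a$. Then

$$g(z)=-\frac{2\pi i}N\sum_{n\ge1}e^{-2\pi ikz}p_n\quad(\mathrm{Im}\,z<0),\qquad g(\bar z)=\overline{g(z)}.\tag{7}$$

Translation invariance shows that (3) vanishes when all $z_a$ lie in one half-plane.

As in [6], we expand in Jack polynomials $P_\kappa$. We need the following facts [14, VI.10]. On symmetric functions of degree n,

$$-\mathcal L=\frac{4\pi^2}{N^2}(\theta Nn+\mathcal D),\qquad \mathcal DP_\kappa=\Big(\sum_i\kappa_i^2-\theta\sum_j\kappa_j'^2\Big)P_\kappa,\tag{8}$$

where κ′ is the transposed diagram and, with $\partial_l=\partial/\partial p_l$,

$$\mathcal D=(1-\theta)\sum_ll^2p_l\partial_l+\sum_{l,m}\big[\theta(l+m)p_lp_m\partial_{l+m}+lm\,p_{l+m}\partial_l\partial_m\big].$$

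The $P_\kappa$ are orthogonal for the Hall product ( , ), in which $\|p_n\|^2=n/\theta$. The ground-state average is $\langle F\bar G\rangle=(W_NF,G)$. The operator $W_N$ is diagonal on the $P_\kappa$, with

$$W_N(\kappa)=\prod_{s\in\kappa}\frac{\theta N+c(s)}{\theta N+c(s)+1-\theta},\qquad c(i,j)=j-1-\theta(i-1),$$

and $W_N(\kappa)=0$ if κ has more than N rows. Lastly, $(P_\kappa,p_n)$ is a non-zero multiple of $\prod_{s\ne(1,1)}c(s)$.

In the case (4) we now have

$$Y_N=\frac{(2\pi i)^3}{N^2}\sum_n\big\langle F_n\,\overline{e^{t_3\mathcal L}p_n}\big\rangle,\qquad 
F_n=\frac1N\sum_{n_1+n_2=n}h\Big(\frac{n_1}N,\frac{n_2}N\Big)(e^{t_1\mathcal L}p_{n_1})(e^{t_2\mathcal L}p_{n_2}).\tag{9}$$

By Cauchy–Schwarz and (S), the terms with k > K contribute $O(e^{-cK})$ uniformly in N. We may therefore insert a smooth cutoff in k into h and remove it at the end.

For β = 2, $p_n=\sum_l(-1)^ls_{(n-l,1^l)}$, and the hook with leg l has 𝒟-eigenvalue n(n−2l−1). The product of two hook Schur functions with legs l₁ and l₂ contains exactly two hooks. Their legs are l = l₁+l₂ and l+1, and each occurs once.

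The last factor in (9) therefore enters as the difference w(l) − w(l+1), where

$$w(l)=\mathbf 1_{l<N}\exp[-\tau_3n(N+n-2l-1)/N^2].$$

Passing to Riemann sums gives $\mathcal K_2[h]=\int_0^\infty\!\int_0^\infty hK_2\,dk_1dk_2$, with

$$K_2=\int_0^{k_1}\!dr_1\int_0^{k_2}\!dr_2\,\big[\delta(1-r_3)-2\tau_3k\,\Theta(1-r_3)\big]\,e^{-\sum_{a=1}^3\tau_ak_a(1+k_a-2r_a)}.\tag{10}$$

Here k₃ = k = k₁+k₂, r₃ = r₁+r₂, and Θ is the step function. The exponent is linear in r₁ and r₂, so the integral is elementary.

## 4.2 The Orthogonal and Symplectic Correlation Functions

We first state the answer. Let B = diag(b₁,b₂), with b₁ > b₂ > 0, let f > 0, and put k = tr B + f. Define

$$\mu=\frac{k\,f\,(b_1-b_2)}{8\sqrt{b_1b_2}\,(b_1+f/2)^2(b_2+f/2)^2},\qquad E(B,f)=\theta(\mathrm{tr}B+f)+\epsilon\big(\mathrm{tr}B^2-\tfrac12f^2\big).\tag{11}$$

The data that depend on the ensemble are:

| β | ε | $a_\beta$ | W |
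|---|---|---|---|
| 1 | 1 | 2 | $(1-f)\,\Theta(1-f)\,\det(1+2B)^{-1/2}$ |
| 4 | −2 | −1/4 | $(1+f/2)\,\Theta(1-b_1)\,\det(1-B)^{-1/2}$ |

Split B = C + C′ into real symmetric 2×2 matrices, and split f = u + u′. Put k₁ = tr C + u, k₂ = tr C′ + u′, T = ε(τ₁+τ₂), and

$$\Psi=h(k_1,k_2)\,e^{-\tau_1E(C,u)-\tau_2E(C',u')}.$$

Let ∂ be the matrix derivative with respect to C at fixed B, with entries $\frac12(1+\delta_{ij})\partial/\partial C_{ij}$. With $\hat B=(\det B)B^{-1}$, define

$$\Box=\det\partial,\qquad \mathcal A=\tfrac12\mathrm{tr}B-\mathrm{tr}(\hat BC'\partial),\qquad \mathcal A'=\tfrac12\mathrm{tr}B+\mathrm{tr}(\hat BC\partial).$$

Let $\langle\cdot\rangle_Z$ be the average over $C=B^{1/2}ZB^{1/2}$. Here Z is real symmetric with 0 < Z < 1, and has probability density $(2\pi)^{-1}[\det Z\det(1-Z)]^{-1/2}$. Then

$$\mathcal K_\beta[h]=a_\beta\int_{b_1>b_2>0,\;f>0}db_1\,db_2\,df\;\mu\,W\,e^{-\tau_3E(B,f)}\,\mathcal G,\tag{12}$$

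$$\begin{aligned}\mathcal G={}&2\big\langle\mathcal A(k_2\Psi)\big\rangle_Z\Big|_{u=0}+2\big\langle\mathcal A'(k_1\Psi)\big\rangle_Z\Big|_{u=f}-2\int_0^f\!du\,\big[(k_2\Psi)_{C=0}+(k_1\Psi)_{C=B}\big]\\
&+\frac4f\int_0^f\!du\,\Big\langle\big[\det B\,(\Box-T^2uu')+T(u'\mathcal A+u\mathcal A')\big](k_1k_2\Psi)\Big\rangle_Z .\end{aligned}\tag{13}$$

To derive this, introduce the weights

$$\mu_n(\kappa)=\frac{(P_\kappa,p_n)^2}{\|P_\kappa\|^2\|p_n\|^2},\qquad m_n(\kappa)=\frac{(F_n,P_\kappa)(P_\kappa,p_n)}{\|P_\kappa\|^2\|p_n\|^2}.$$

The first is a probability distribution. Equation (9) becomes

$$\frac{Y_N}{(2\pi i)^3}=\frac1N\sum_{n,\kappa}\frac k\theta\,m_n(\kappa)\,W_N(\kappa)\,e^{-\tau_3E_\kappa},\tag{14}$$

where $4\pi^2E_\kappa$ is the eigenvalue of −𝓛.

**The contributing states.** For θ = 1/2 the weights vanish unless $\kappa=(\kappa_1,\kappa_2,1^l)$. We set (b₁,b₂,f) = (κ₁,κ₂,l)/N.

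For θ = 2, the map $p_n\mapsto(-1)^{n-1}p_n/2$ sends $P_{\kappa'}$ to a multiple of the θ = 1/2 polynomial $P_\kappa$ [14]. It turns 𝒟 into −2𝒟, preserves $\mu_n$, and contributes a factor −1/2 to $m_n$. This accounts for ε and $a_\beta$. It is therefore enough to find the limit of $m_n$ at θ = 1/2, for real τ₁ and τ₂ of either sign.

The hook formula gives, for κ₂ ≥ 1,

$$\mu_n=\frac{(2\kappa_1-2)!!\,(2\kappa_2-3)!!}{(2\kappa_1-1)!!\,(2\kappa_2-2)!!}\;\frac{2n(l+1)(2\kappa_1-2\kappa_2+1)}{(2\kappa_1+l+1)(2\kappa_1+l)(2\kappa_2+l)(2\kappa_2+l-1)}.$$

The one-row diagram has weight $O(n^{-1/2})$. By Stirling's formula, $N^{-1}\sum_n\mu_n$ tends to the measure μ db₁db₂df, which is the known two-point weight [1,6].

Away from the boundary and from the step in W, we have $W_N\to W$ and $E_\kappa\to E$ locally uniformly. Moreover $W_N\le1$ for β = 1, and $W_N\le\mathrm{const}\prod_j(1-b_j+1/N)^{-1/2}$ for β = 4 and bounded k. These expressions show that neither $\mu_n$ nor $\mu_nW_N$, averaged over n, concentrates mass at the boundary or at the step.

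**Control of the signed weights.** For any set A of states, Cauchy–Schwarz bounds its contribution to (14) by

$$\Big(N^{-2}\sum_n\langle|F_n|^2\rangle\Big)^{1/2}\Big(N^{-1}\sum_n\frac k\theta\sum_{\kappa\in A}\mu_nW_N\Big)^{1/2}.$$

The first factor is at most a constant times $\|g(z_1)\|_4\|g(z_2)\|_4$. Small neighbourhoods of the boundary and of the step are thus negligible. It remains to find the weak limit m of $N^{-1}\sum_nm_n$.

Expand $F_n$ in powers of 𝒟 acting on its two factors. The function $\mathcal D^ip_{n_1}$ is a combination of products of at most i+1 power sums, and ‖𝒟‖ ≤ 2n² in degree n. The adjoint of multiplication sends $p_l$ to $p_l\otimes1+1\otimes p_l$. It multiplies the Hall norm of a product of j power sums by $2^{j/2}$.

For bounded k, the term of order (i,j) in $F_n$ therefore has Hall norm at most

$$k\,\|p_n\|\;\mathrm{const}^{\,i+j+1}/(i!\,j!).\tag{15}$$

By Cauchy–Schwarz, the measures $N^{-1}\sum_nm_n$ have bounded total variation, and every limit point has a density in L²(μ). We may also work term by term in (i,j). In doing so we absorb the factors $e^{-\theta\tau_ak_a}$ into h.

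## 4.3 Evaluation by Supermatrices

**Moments.** Put $\pi_j=b_1^j+b_2^j-2(-f/2)^j$. The binomial formula of Okounkov and Olshanski [15] states that, in d variables,

$$P_\kappa(1+x)=P_\kappa(1^d)\sum_\lambda\frac{P^*_\lambda(\kappa)\,Q_\lambda(x)}{(d\theta)_\lambda},\qquad(a)_\lambda=\prod_{s\in\lambda}(a+c(s)).$$

Here $Q_\lambda$ is the basis dual to $P_\lambda$, and $P_\lambda^*$ is the shifted symmetric polynomial with leading part $P_\lambda$. The shifted symmetric polynomials are generated by $j\sum_sc(s)^{j-1}$, which on our diagrams equals $N^j(\pi_j+o(1))$. Hence $N^{-|\lambda|}P^*_\lambda(\kappa)$ tends to $P_\lambda$ evaluated at $p_j=\pi_j$.

For θ = 1/2, regard x as a real symmetric d×d matrix. The zonal expansion of $e^{\mathrm{tr}\,xy}$ [15, §4] shows that $P_\lambda(\partial_x)Q_\zeta(0)=\delta_{\lambda\zeta}(d\theta)_\lambda$.

The coefficient of d in the polynomial $P_\kappa(1^d)$ is $(P_\kappa,p_n)/\|p_n\|^2$. Expanding $F_n$ in the $P_\kappa$ and comparing polynomials in d therefore gives

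$$\sum_\kappa m_n(\kappa)P_\lambda^*(\kappa)=\partial_d\big[P_\lambda(\partial_x)F_n(1+x)\big]_{x=0,\;d=0}.$$

Set x = X/N. Then $p_n(1+x)\to\mathrm{tr}\,e^{kX}$, and 𝒟/N² tends to $\Delta=\mathrm{tr}\,\partial_X^2$. Both limits hold coefficient by coefficient, and the coefficients are polynomials in d of bounded degree. For the term of order (i,j), and any polynomial w in the $\pi_l$, we get

$$\int\pi_1w\,dm=\partial_d\big[\mathrm{tr}\,\partial_X\;w(\partial_X)F\big]_{X=0,\;d=0},\tag{16}$$

$$F(X)=\iint h\,(\Delta^i\mathrm{tr}\,e^{k_1X})(\Delta^j\mathrm{tr}\,e^{k_2X})\,dk_1dk_2 .$$

On the right of (16), $\pi_l$ stands for $\mathrm{tr}\,\partial_X^l$.

Without the outer trace, $[\partial_Xw(\partial_X)F](0)$ equals α(d) times the identity, for some polynomial α. So (16) equals α(0). This polynomial is computed by contracting indices, with a factor d for each closed loop. The same rules hold for orthosymplectic supermatrices, with traces replaced by supertraces and d by the superdimension [16]. We may thus compute α(0) in dimension (2|2), in the spirit of the supersymmetry method [17].

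**The basic distribution.** Take two-component Grassmann vectors $\sigma,\bar\sigma,\xi,\bar\xi$, and

$$X=\begin{pmatrix}A&\sigma&\bar\sigma\\ \bar\sigma^T&x&0\\-\sigma^T&0&x\end{pmatrix},\qquad 
Y=\begin{pmatrix}B&\xi&\bar\xi\\ \bar\xi^T&-f/2&0\\-\xi^T&0&-f/2\end{pmatrix}.$$

Here A and B are general real symmetric 2×2 matrices. We have

$$\mathrm{Str}\,Y=k,\qquad \mathrm{Str}\,Y^2=\mathrm{tr}B^2-\tfrac12f^2-4\bar\xi\cdot\xi,$$

$$\mathrm{Str}\,XY=\mathrm{tr}AB+xf+2(\sigma\cdot\bar\xi+\xi\cdot\bar\sigma).$$

Write $[\xi]=\bar\xi_1\xi_1\bar\xi_2\xi_2$, with Berezin integral 1. Let $R(B)=\pi^{-1}(\det B)^{-1/2}$ on B > 0, and zero elsewhere. Its Laplace transform is 1/det A, so □R = δ. Define the distribution $\nu=\nu_0+\bar\xi^T\nu_1\xi+\nu_2[\xi]$ by

$$\nu_0=-\frac k8f\,\Theta(f)R,\qquad\nu_1=\frac k2\Theta(f)\,\partial R,\qquad\nu_2=\delta(f)\,\mathrm{tr}\,\partial R-2\Theta(f)\delta(B).\tag{17}$$

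We claim that $\int\nu(dY)e^{-\mathrm{Str}XY}=\mathrm{Str}\,X^{-1}$. The Berezin integral replaces ν by $\nu_2-4\bar\sigma^T\hat\nu_1\sigma+16\nu_0[\sigma]$, where the hat denotes the adjugate. On the other hand,

$$-\log\mathrm{Sdet}X=-\log\det A+2\log x-\frac{2\bar\sigma^TA^{-1}\sigma}x-\frac{2[\sigma]}{x^2\det A}.$$

Applying −d/ds to this expression at X+s gives Str X⁻¹, and corresponds to multiplying the inverse Laplace transform by k. Comparison term by term proves the claim.

Shifting X once more and inverting the Laplace transform in s shows that $\delta(\mathrm{Str}Y-k)\,\nu$ has transform $\mathrm{Str}\,e^{-kX}$.

It follows that F(−X) is the transform of the distribution 𝒩 obtained by pushing

$$h(k_1,k_2)\,(\mathrm{Str}Y_1^2)^i\,(\mathrm{Str}Y_2^2)^j\;\nu(dY_1)\,\nu(dY_2)$$

forward under Y = Y₁+Y₂. Equation (16), and the same argument with $p_n$ in place of $F_n$, give

$$\int\pi_1w\,dm=\int\mathcal N(dY)\,Y_{11}\,w(Y),\qquad\int\pi_1w\,d\mu=\int\nu(dY)\,Y_{11}\,w(Y).\tag{18}$$

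Here $\pi_l=\mathrm{Str}\,Y^l$ on the right, and a smooth cutoff in k is understood in the second identity.

**The density of m.** The distributions in (18) have compact support and finite order. So (18) extends from polynomials to smooth functions of π₁,…,π₅.

These five functions embed the open region U = {b₁ > b₂ > 0, f > 0} and separate it from its boundary. This is a Vandermonde argument applied to the moments of $\delta_{b_1}+\delta_{b_2}-2\delta_{-f/2}$. Hence w may be any smooth function with compact support in U.

Over U, the supermatrix Y can be diagonalized. There ν is smooth and invertible, and 𝒩 is smooth, as the integrals below show. Both are invariant under conjugation, because their transforms are. Their ratio is therefore a function of the eigenvalues, and can be read off at $\xi=\bar\xi=0$.

The two identities (18) now give dm/dμ = 𝒩₀/ν₀ on U, where 𝒩₀ is 𝒩 at $\xi=\bar\xi=0$. Since m has a density with respect to μ, there is no boundary term.

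**The convolution.** Sum over i and j. Let Y₁ have even blocks (C,u) and odd part ξ, so that Y₂ has (C′,u′) and −ξ. The weight becomes $\Psi e^{4T\bar\xi\cdot\xi}$.

Put M∧M′ = tr M tr M′ − tr MM′, so that $(\bar\xi^TM\xi)(\bar\xi^TM'\xi)=(M\wedge M')[\xi]$. Then

$$\mathcal N_0=\int dC\,du\;\Psi\,\big\{\nu_0\nu_2'+\nu_2\nu_0'+\nu_1\wedge\nu_1'+4T(\nu_0\,\mathrm{tr}\,\nu_1'+\nu_0'\,\mathrm{tr}\,\nu_1)+16T^2\nu_0\nu_0'\big\},\tag{19}$$

where a prime means evaluation at (C′,u′). For smooth χ we have

$$\begin{aligned}
I[\chi]:=\int\chi\,R\,R'\,dC&=2R(B)\det B\,\langle\chi\rangle_Z,\\
\int\chi\,R'\,\mathrm{tr}\,\partial R\;dC&=2R(B)\,\langle\mathcal A\chi\rangle_Z,\\
\int\chi\,(\partial R)\wedge(\partial R)'\,dC&=R(B)\big[\chi_{C=0}+\chi_{C=B}-2\det B\,\langle\Box\chi\rangle_Z\big].
\end{aligned}\tag{20}$$

The first line is the substitution $C=B^{1/2}ZB^{1/2}$.

For the second line, treat χ as a function of C and C′. Covariance under $B\to LBL^T$ gives

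$$B\,\partial_BI[\chi]=I\big[\chi/2+(C\partial_C+C'\partial_{C'})\chi\big].$$

Insert this into $\int\chi R'\,\partial R\,dC=\partial_BI[\chi]-I[\partial_C\chi]$ and take the trace. Exchanging C and C′ gives the analogous formula with 𝒜′.

For the third line, □R = δ gives $\Box(RR')=R(B)[\delta(C)+\delta(C')]-(\partial R)\wedge(\partial R)'$. Now integrate by parts.

Substituting (17) and (20) into (19), and dividing by $\nu_0=-kfR(B)/8$, gives 𝒩₀/ν₀ = 𝒢/k, with 𝒢 as in (13). Equation (14) then yields (12). This proves part (a).

As a check, take h = 1 and τ₁ = τ₂ = 0. Then (13) gives 𝒢 = 2π₂ − k². This is the value required by $\mathcal Dp_n=\frac12n^2p_n+\frac12n\sum_lp_lp_{n-l}$.

**Analyticity on the cone.** Apart from a non-negative linear term, the total exponent $\sum_a\tau_aE_a$ in (12) is

$$\epsilon\big[\mathrm{tr}\,Q_\tau(C,C')-\tfrac12Q_\tau(u,u')\big].$$

On 𝒞 this is bounded below, because f < 1 when β = 1 and B < 1 when β = 4. The corresponding exponent in (10) is $Q_\tau(k_1-r_1,k_2-r_2)-Q_\tau(r_1,r_2)$, with r₁+r₂ ≤ 1, and is also bounded below.

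All prefactors generated by (13) grow at most polynomially, while h decays exponentially. By dominated convergence, $\mathcal K_\beta[h]$ is continuous on 𝒞 and analytic in its interior. This completes the proof of part (b).

## 4.4 Interpretation

In the orthogonal case, b₁ and b₂ are the momenta of two quasi-particles, and f is that of one quasi-hole. In the symplectic case the roles are exchanged. These are the constituents identified in [4] for the two-point function. Equation (13) describes how two density waves share them, with the particle momenta (or, for β = 4, the hole momenta) adding as 2×2 matrices.

The negative leg has a simple signature. For β = 2 and k < 1, equation (10) becomes

$$K_2=-2\tau_3k\;e^{-\tau_1k_1-\tau_2k_2-\tau_3k}\prod_{a=1}^2\frac{\sinh(k_a\gamma_a)}{\gamma_a},\qquad\gamma_a=\tau_ak_a+\tau_3k.\tag{21}$$

Suppose point 3 lies between the other two. For Brownian motion τ₃ = 0, and (21) vanishes identically. For the pencil τ₃ = −2π²(φ₃−φ₁)(φ₂−φ₃), and (21) is strictly positive. This makes the inequivalence noticed in [3] quantitative.

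The same effect appears in all three ensembles at long wavelengths. For smooth h of compact support, as δ → 0,

$$\mathcal K_\beta[h(\cdot/\delta)]=\delta^5\iint h\,\frac{k_1k_2k}\theta\Big(\frac{1-\theta}{\theta^2}-2\tau_3\Big)dk_1dk_2+O(\delta^6).\tag{22}$$

For β = 2 this follows from (21). For β = 1 and 4, note that $We^{-\tau_3E}$ is a function of k, equal to 1+O(k), times

$$1+\Big[\frac{1-\theta}{2\theta^2}-\tau_3\Big]\epsilon\pi_2+O(k^3).$$

Functions of k alone integrate to zero against m, because $F_n$ has no term linear in the power sums. The last term of 𝒟 shows that επ₂ contributes 2k₁k₂(1+O(k)). The remainder is controlled by (15).

## 5. Conclusions

The 1/r² Hamiltonian determines the three-point level correlations of every Gaussian triple, provided that time is allowed to branch and one branch may be negative. We have computed these correlations in all three ensembles. A vanishing leg gives the three-time function of the gas, and with it the bulk limit of the three-matrix integral of [4]. The times (2) give the three-point counterpart of the Simons–Altshuler function.

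The results are for Gaussian matrices at the band centre and for the three classical couplings. The mapping by covariances stops at three points. On any tree with four marked points, with legs of any sign, two of the sums D₁₂+D₃₄, D₁₃+D₂₄ and D₁₄+D₂₃ are equal. For a pencil their differences are (φ₁−φ₄)(φ₃−φ₂) and its permutations, none of which vanishes at distinct points.
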